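\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{tw}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{twA}{Theorem A}
\newtheorem*{twB}{Corollary B}
\newtheorem*{twC}{Theorem C}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}

\newcommand{\st}{\operatorname{st}}
\newcommand{\nb}{\operatorname{nb}}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Aspherical manifolds and AHA]{Closed aspherical manifolds and asymptotic hereditary asphericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed smooth aspherical $4$--manifold whose fundamental group is asymptotically hereditarily aspherical (AHA). Its universal cover is aspherical at infinity, which answers a question of Osajda. We also exhibit hyperbolic AHA groups of arbitrarily large dimension that contain no fundamental group of a closed aspherical manifold of dimension at least three. Thus both cases of an alternative stated by Osajda and \'Swi\c atkowski occur.
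\end{abstract}
\subjclass[2020]{20F69 (Primary), 20F65, 57K40 (Secondary)}
\keywords{asymptotic hereditary asphericity, aspherical manifold, CAT(0) cube complex, systolic group}
\maketitle

\section{Introduction}

A metric space is \emph{asymptotically hereditarily aspherical} (AHA) if, on the large scale, none of its subsets carries an essential sphere of dimension two or more; see Definition~\ref{daha}. Januszkiewicz and \'Swi\c atkowski \cite{JS2} introduced this property and proved it for systolic groups, which exist in all cohomological dimensions \cite{JS1}. Osajda and \'Swi\c atkowski \cite{OS} developed the general theory.

A principal use of the property has been to separate these groups from manifold groups. In dimensions $n\geqslant3$, an AHA group cannot contain the fundamental group of a closed nonpositively curved Riemannian manifold \cite{JS2}, nor that of any closed manifold covered by $\mathbb R^n$ \cite[Corollary 7.7]{OS}. This leaves out the aspherical manifolds with exotic universal covers. Accordingly, the introduction of \cite{OS} distinguishes two possibilities for an AHA group of high dimension:
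\begin{enumerate}
\item it contains no fundamental group of a closed aspherical manifold of dimension at least $3$;
\item it contains such a group, which is then AHA too.
\end{enumerate}
The authors note that no high dimensional hyperbolic group was known to satisfy (1), and that no manifold as in (2) was known. They consider (1) the more likely case. Our main result is that (2) does occur.

\begin{twA}[see Theorems~\ref{XAHA} and~\ref{mfd} in the text]
There is a closed smooth aspherical $4$--manifold $M$ whose fundamental group is AHA. This group acts geometrically on a $4$--dimensional CAT(0) cube complex.
\end{twA}

Dimension $3$ is impossible, since by geometrization closed aspherical $3$--manifolds are covered by $\mathbb R^3$. Combining Theorem A with \cite[Theorems D and G]{OS} gives the following.

\begin{twB}
The universal cover of $M$ satisfies $\pi_i^\infty(\wt M)=0$ for all $i\geqslant2$. No CAT(0) boundary of the $4$--dimensional Poincar\'e duality group $\pi_1M$ contains a $2$--disk.
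\end{twB}

Osajda \cite[Section 3.1]{O1} asked whether a closed aspherical manifold of dimension at least $3$ can have the first of these properties. He also recorded, crediting Guilbault and Januszkiewicz, that the exotic manifolds of Davis do not have it.

Theorem A shows that (1) does not follow from AHA. Using a different hereditary property, we show that it nevertheless holds for some hyperbolic groups of high dimension. To our knowledge these are the first such examples.

\begin{twC}[see Theorem~\ref{nomfd} in the text]
For every $n$ there is a $7$--systolic (hence hyperbolic and AHA) right-angled Coxeter group of virtual cohomological dimension at least $n$, none of whose subgroups is a finitely presented Poincar\'e duality group of dimension at least $3$. In particular, it satisfies \textup{(1)}.
\end{twC}

The group in Theorem A is not hyperbolic, and we do not decide whether a systolic group can satisfy (2); see the end of Section~\ref{main}.

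\medskip
We now outline the proof of Theorem A and the organization of the paper. We build a compact nonpositively curved cube complex $\bar X$ that is a $4$--manifold away from a graph of \emph{singular edges}, whose links are surfaces of positive genus. The singularities have to meet two competing demands. They must be essential enough to destroy all large spheres. They must also cancel homologically, so that $\bar X$ has the homotopy type of a manifold.

After the preliminaries of Section~\ref{prel}, we give in Section~\ref{crit} a local condition under which the complement of a subcomplex in a CAT(0) cube complex is aspherical. Section~\ref{links} constructs the vertex links of $\bar X$. They are of two kinds, \emph{caps} and \emph{filters}, and the cancellation between them is modelled on a Heegaard splitting of $S^3$. In Section~\ref{main} we assemble $\bar X$ so that every non-singular edge is a rung of a ladder of squares with singular rungs at both ends. This yields AHA. We then replace a neighborhood of the singular graph by a homotopy equivalent $4$--manifold. Section~\ref{hyp}, which is independent of this construction, proves Theorem C.

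Several ingredients are borrowed. The blocks of $\bar X$ come from Davis's reflection construction \cite{D}. Filters are cyclic branched covers in the manner of Gromov and Thurston \cite{GT}. Caps use the nonpositive curvature of Dehn complexes of alternating diagrams, due to Weinbaum and Wise (see \cite[Chapter II.5]{BH}, and \cite{Har} for diagrams on surfaces), and the tubing argument familiar from ball coverings \cite{KT}. The ladders were suggested by Gaboriau's cost computations for commuting generators \cite{Gab}. The groups in Theorem C come from Osajda's construction \cite{O2}.

\section{Preliminaries}
\label{prel}

We work in the PL category. A space is \emph{aspherical} if all its components are, and a map is \emph{$\pi_1$--injective} if it is so for every base point.

\subsection{AHA groups}

For a metric space $\Omega$, the Rips complex $P_r(\Omega)$ has as simplices the finite subsets of diameter at most $r$.

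\begin{de}[AHA]
\label{daha}
A metric space $X$ is \emph{AHA} if for each $r$ there is $R\geqslant r$ such that $P_r(\Omega)\to P_R(\Omega)$ is trivial on $\pi_i$, for all $\Omega\subseteq X$, all $i\geqslant2$ and all base points. A finitely generated group is AHA if it is so with a word metric.
\end{de}

We write $\pi_i^\infty(E)=0$ if every compact $K\subseteq E$ lies in a compact $K'$ such that all maps $S^i\to E\sm K'$ are null-homotopic in $E\sm K$.

\begin{prop}[{\cite[Section 3]{OS}]}]
\label{oscrit}
Let $G$ act geometrically, by automorphisms, on a simply connected geodesic metric complex $X$. Suppose that there are $D>0$ and an inclusion preserving assignment $\Omega\mapsto Y_\Omega$ of aspherical subspaces to subsets of $X$, with $\Omega\subseteq Y_\Omega$ and with $Y_\Omega$ in the $D$--neighborhood of $\Omega$. Then $G$ is AHA.
\end{prop}

\subsection{Completions of coverings}

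For a cell $c$ of a simplicial or cubical complex $Y$, we write $Y_c$ for its link and $\st(c)$ for its open star, the union of the interiors of the cells containing $c$. For a simplex $\sigma$, let $\nb(\sigma)$ be the union of the open stars of its vertices. This set deformation retracts to $\sigma$.

Let $K$ be a subcomplex of $Y$, and let $q\colon W\to Y\sm K$ be a covering of some of the components. Its \emph{completion} $\wh W$ (compare \cite{Fox}) is the complex with one copy of the cell $c$ for each component of $q^{-1}(\st(c)\sm K)$. The faces of this copy correspond to the components containing the given one. Thus $\wh W$ is obtained by cutting open and branching along $K$.

The space $W$ is open and dense in $\wh W$, and it meets the open star of each cell in the corresponding connected set. Hence, for any union $U$ of open stars in $\wh W$, the inclusion $W\cap U\to U$ is bijective on $\pi_0$ and surjective on $\pi_1$. If $W$ meets every open star in a contractible set, then $W\to\wh W$ is a weak homotopy equivalence \cite[Theorem 6]{McC}.

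A completion over a simplicial complex may have multiple edges. Below, \emph{flag} always means simplicial and flag.

\begin{lem}
\label{easyflag}
Let $L$ be flag, let $\Theta$ be a full subcomplex containing $K$, and let $\wh L$ be the completion of a covering of $L\sm K$. If the preimage of $\Theta$ in $\wh L$ is flag, then so is $\wh L$.
\end{lem}
\begin{proof}
A set of pairwise adjacent vertices of $\wh L$ maps bijectively to the vertex set of a simplex $\sigma$. We show that it spans exactly one simplex. If $\sigma\subseteq\Theta$, this is the assumption. Otherwise the set contains a lift $\hat u$ of a vertex $u\notin\Theta$. The star $\st(u)$ is contractible and misses $K$, so every simplex containing $u$ has exactly one lift containing $\hat u$. The required simplex is this lift of $\sigma$.
\end{proof}

\subsection{Two injectivity criteria}

The first criterion is the developability theorem, combined with Gromov's link condition.

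\begin{tw}[{\cite[Theorem III.$\mathcal C$.4.17]{BH}]}]
\label{dev}
Consider a complex of groups over a connected finite dimensional cube complex, and suppose that the local development at each vertex has flag link. Then the local groups embed in the fundamental group, and the simply connected development is a CAT(0) cube complex.
\end{tw}

\begin{lem}[Stallings]
\label{stall}
Let $W$ be an open subset of a manifold $P$. Suppose that $H_2(P;\mathbb Q)=0$, that $H_1(W;\mathbb Q)\to H_1(P;\mathbb Q)$ is injective, and that the components of $W$ have residually torsion-free nilpotent fundamental groups. Then $W\to P$ is $\pi_1$--injective.
\end{lem}
\begin{proof}
We may assume both spaces connected. Extend $\pi_1W\to\pi_1P$ over a free product of $\pi_1W$ with a free group, so that it becomes an isomorphism on rational $H_1$. It is onto on rational $H_2$, since $H_2(\pi_1P;\mathbb Q)=0$. By \cite[Theorem 7.3]{Sta}, such a homomorphism induces injections on all quotients by the rational lower central series. Every nontrivial element of the retract $\pi_1W$ survives in one of these quotients.
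\end{proof}

\section{A criterion for asphericity of complements}
\label{crit}

\begin{de}[Admissible pair]
\label{adm}
Let $K$ be a subcomplex of a flag complex $L$. The pair $(L,K)$ is \emph{admissible} if:
\begin{enumerate}[(a)]
\item $L\sm K$ is aspherical, and so is $\st(\tau)\sm K$ for every simplex $\tau$;
\item all inclusions $\st(\tau)\sm K\to L\sm K$ are $\pi_1$--injective;
\item the completion of the universal cover of each component of $L\sm K$ is flag.
\end{enumerate}
\end{de}

\begin{prop}
\label{compl}
Let $K$ be a subcomplex of a locally finite, finite dimensional CAT(0) cube complex $X$. If $(X_v,K_v)$ is admissible for every vertex $v$ of $K$, then $X\sm K$ is aspherical.
\end{prop}
\begin{proof}
Let $U$ be a component of $X\sm K$, and let $\wh U$ be the completion of its identity covering. Each cube of $\wh U$ corresponds to a component of some $\st(c)\sm K$. If $c\not\subseteq K$, this component is the contractible set $\st(c)$. Together with (a) and (b), this shows that all these sets are aspherical and that the inclusions between them are $\pi_1$--injective.

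Their fundamental groups therefore form a complex of groups over $\wh U$. By van Kampen's theorem its fundamental group is $\pi_1U$. The link of the local development at a vertex over $v$ is $X_v$ if $v\notin K$, and is one of the completions in (c) if $v\in K$. By Theorem~\ref{dev}, the local groups embed in $\pi_1U$, and the simply connected development is contractible. This development is the completion of the universal cover $\wt U$. The space $\wt U$ meets each of its open stars in the universal cover of an aspherical space. Hence $\wt U$ is weakly equivalent to its completion, and so is contractible.
\end{proof}

To check condition (c) we use the next lemma. Call a pair $(L,K)$ \emph{injective} if $\nb(\sigma)\sm K\to L\sm K$ is $\pi_1$--injective for all simplices $\sigma$ of $L$ of dimension at most $2$.

\begin{lem}
\label{inj}
Let $L$ be a finite dimensional flag complex. If $(L,K)$ and all pairs $(L_\tau,K_\tau)$, for simplices $\tau$ of $K$, are injective, then $(L,K)$ satisfies \textup{(b)} and \textup{(c)}.
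\end{lem}
\begin{proof}
We use induction on $\dim L$. For a vertex $u$ of $K$, the set $\st(u)\sm K\cong(L_u\sm K_u)\times\mathbb R$ is $\pi_1$--injective in $L\sm K$. This and condition (b) for $(L_u,K_u)$ give (b).

Let $\wh L$ be a completion as in (c). The link of a vertex over $u$ is $L_u$ if $u\notin K$. Otherwise it is the completed universal cover of a component of $L_u\sm K_u$. Thus all vertex links are flag.

For $\dim\sigma\leqslant2$, the preimage of $\nb(\sigma)\sm K$ in $\wh L$ has simply connected components. Hence so do the preimages of $\nb(\sigma)$ and of $\sigma$. In particular, the preimage of an edge is a forest, so $\wh L$ has no multiple edges. Since its vertex links are simplicial, $\wh L$ is simplicial.

A $3$--cycle of $\wh L$ lies over the boundary of a triangle $\sigma$, and so bounds a disk diagram in the preimage of $\sigma$. The vertex links of this preimage are forests, by the previous paragraph applied to the pairs $(L_u,K_u)$. A reduced diagram therefore has no interior vertices, and consists of one triangle. So every $3$--cycle spans a triangle. As the vertex links are flag, $\wh L$ is flag.
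\end{proof}

A \emph{singular $3$--manifold} is a finite simplicial complex $L$ whose vertex links are closed connected surfaces, and which is a connected orientable $3$--manifold away from its vertices. A vertex is \emph{singular} if its link is not a sphere. The \emph{exterior} of $L$ is the complement of small open cone neighborhoods of the singular vertices.

\begin{prop}
\label{anch}
Let $L$ be a flag singular $3$--manifold, with set of singular vertices $S\neq\emptyset$, and assume that $(L,S)$ is admissible. Let $K\supseteq S$ be a subcomplex in which each non-singular vertex is joined, by edges of $K$, to two vertices of $S$ that are not adjacent in $L$. Then $(L,K)$ is admissible.
\end{prop}
\begin{proof}
If $u\in K$ is non-singular then $K_u\neq\emptyset$. So each component of each $\st(\tau)\sm K$ has the homotopy type of a graph or of a closed surface of positive genus, and is aspherical.

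Let $\wt N$ be the universal cover of $L\sm S$, a contractible $3$--manifold. Its completion $\wt L$ is flag, and the links of the vertices over $S$ are planes. Let $\wt K$ be the preimage of $K$, and put $P=\wt L\sm\wt K\subseteq\wt N$. Then $P$ covers $L\sm K$, and the two spaces have the same completed universal covers. It suffices to show that $P$ is aspherical and that Lemma~\ref{inj} applies to $(\wt L,\wt K)$. Fix a simplex $\sigma$ of $\wt L$ and put $W=\nb(\sigma)\sm\wt K$.

\medskip\noindent
{\bf Claim 1.} \emph{$H_2(P)=0$ and $H_2(P,W)=0$.}

\medskip\noindent
\emph{Proof of Claim 1:} The set $O=\nb(\sigma)\cap\wt N$ is contractible, since it is obtained from $\nb(\sigma)$ by deleting points with contractible links. Put $C=(\wt K\cap\wt N)\sm O$, a closed subset of $\wt N$. A compact component of $C$ would be a subcomplex, and would contain a non-singular vertex $u\notin\sigma$. Of the two non-adjacent singular neighbors of $u$ in $\wt K$, one is not in $\sigma$. The half-open edge from $u$ to it lies in $C$ and leaves every compact subset of $\wt N$. So $C$ has no compact component, and hence $H_3(\wt N,\wt N\sm C)=0$.

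Now $\wt N\sm C=P\cup O$ and $P\cap O=W$. Excision and the exact sequence
\[
H_3(\wt N,P\cup O)\to H_2(P\cup O,O)\to H_2(\wt N,O)
\]
give $H_2(P,W)=0$. The same argument with $O=\emptyset$ gives $H_2(P)=0$.

\medskip\noindent
{\bf Claim 2.} \emph{The components of $W$ have residually torsion-free nilpotent fundamental groups.}

\medskip\noindent
\emph{Proof of Claim 2:} Let $F\subseteq W$ be the set where the barycentric coordinates of the vertices of $\sigma$ sum to $1/2$. It is an orientable surface, and $W\sm\sigma\cong F\times\mathbb R$. Let $F'\subseteq F$ be the part that projects to $\sigma\sm\wt K$. Up to homotopy, $W$ is the union of $F$ and the mapping cylinder of $F'\to\sigma\sm\wt K$. The set $\sigma\sm\wt K$ is convex, so $W$ is homotopy equivalent to $F$ with the (possibly empty) subsurface $F'$ coned off. Each component of $W$ is thus homotopy equivalent to a wedge of circles and orientable surfaces. The fundamental group of such a wedge is well known to be residually torsion-free nilpotent.

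\medskip
By Claim 1, an embedded $2$--sphere in $P$ bounds a compact submanifold of $P$. This submanifold is simply connected because $\wt N$ is, so it is contractible. By the sphere theorem $\pi_2P=0$. Since $P$ has no compact component, it is aspherical.

The two claims and Lemma~\ref{stall} show that $(\wt L,\wt K)$ is injective. It remains to consider the links of simplices $\tau$ of $\wt K$. If $\dim\tau\geqslant1$, the link has dimension at most $1$, and the sets in question have contractible components. If $\tau$ is a vertex, its link is a plane, or a sphere in which $\wt K_\tau$ has two non-adjacent vertices. In the second case, given a simplex $\rho$ of the link, delete a vertex of $\wt K_\tau$ not in $\rho$. In both cases $\nb(\rho)$ is now an open disk in a plane. For an open disk $\Delta$ and a closed set $C$ in the plane, the inclusion $\Delta\sm C\to\mathbb R^2\sm C$ is $\pi_1$--injective. This completes the proof.
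\end{proof}

\section{Two families of links}
\label{links}

On the equatorial sphere of $S^3$ draw a circle $c$. In one of the disks it bounds, draw a tripod $t$ with ends $x,x_1,x_2$ on $c$. We call $x$ the \emph{root} of the graph $\Xi=c\cup t$. Add a small unknotted handle inside each of the four faces of $\Xi$. This gives a genus $4$ Heegaard splitting
\[
S^3=H^+\cup_\Sigma H^-,\qquad \Xi\subseteq\Sigma,
\]
which we fix from now on.

\subsection{Caps}

Let $N_0^\pm$ be the interior connected sum of eight copies of $H^\pm$. Each boundary component is identified with $\Sigma$. We orient all summands so that they induce the same orientation on $\Sigma$.

\begin{lem}
\label{weave}
There are compact connected oriented $3$--manifolds $N^\pm$, with $\partial N^\pm=\partial N_0^\pm$, such that:
\begin{enumerate}
\item $N_0^\pm\cup_\partial N^\pm$ bounds a compact $4$--manifold $C^\pm$ with $C^\pm/N_0^\pm$ contractible;
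\item if any set of boundary components of $N^\pm$ is coned off, each by its own cone, then the result is aspherical and the remaining boundary components are $\pi_1$--injective in it.
\end{enumerate}
\end{lem}
\begin{proof}
We drop the sign. Choose a Heegaard surface $F$ that splits $N_0$ into a handlebody and a collar of $\partial N_0$ with $1$--handles attached. Triangulate $F$, and let $\eta$ be a link near $F$ with an alternating diagram whose underlying graph is the medial graph of the triangulation. The graph $\Lambda\subseteq F$ dual to the diagram is the vertex--triangle incidence graph. It has girth $4$, and its faces are embedded quadrilaterals.

Let $Q$ be $N_0$ with some boundary components coned off. Let $Q_1,Q_2$ be the components of the complement of an open bicollar of $F$ containing $\eta$. They are homotopy equivalent to wedges of circles and of the remaining boundary surfaces. So they are aspherical, and these surfaces are $\pi_1$--injective.

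The space $Q\sm\eta$ deformation retracts to the union of $Q_1\sqcup Q_2$, one arc through each region of the diagram, and one saddle-shaped $2$--cell between the two strands at each crossing. Collapsing $Q_1$ and $Q_2$ to points gives a square complex, the Dehn complex of the diagram. Since the diagram alternates, each of its edges is crossed by exactly one corner of a square on either side of $F$. So both vertex links are copies of $\Lambda$.

The groups $\pi_1Q_i$ make the Dehn complex a complex of groups with fundamental group $\pi_1(Q\sm\eta)$. The links of its local developments cover $\Lambda$, so they are flag. By Theorem~\ref{dev}, the $Q_i$ are $\pi_1$--injective in $Q\sm\eta$. Moreover, collapsing their contractible lifts turns the universal cover of $Q\sm\eta$ into a CAT(0) square complex $\mathcal D$. Hence $Q\sm\eta$ is aspherical.

Each peripheral torus of $\eta$ is tiled by sides of the squares, with four tiles around each vertex. Its vertices correspond to faces of the two copies of $\Lambda$. So its universal cover is a Euclidean plane which maps equivariantly to $\mathcal D$, sending each vertex link to an embedded $4$--cycle. Such a map is a local isometry, and hence is injective. Therefore the peripheral tori are $\pi_1$--injective in $Q\sm\eta$.

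Let $E$ be the exterior of a nontrivial ribbon knot, and let $C_E$ be the exterior of a concordance from this knot to the unknot. Then $\partial C_E$ is the union of $E$ and a solid torus $T$. We have $H_*(C_E,T)=0$, and the core of $T$, being a meridian, normally generates $\pi_1C_E$. So $C_E/T$ is contractible. Form $C$ by attaching copies of $C_E$ to $N_0\times[0,1]$, identifying the copies of $T$ with tubular neighborhoods of the components of $\eta\times\{1\}$. Let $N$ be the resulting modification of $N_0\times\{1\}$. Then (1) holds. Each space in (2) is glued from aspherical pieces along $\pi_1$--injective tori, and (2) follows.
\end{proof}

Let $A^\pm$ be $N^\pm$ with all boundary components coned off. We call $A^\pm$ the \emph{caps}, and the cone points $p_1,\dots,p_8$ their \emph{poles}. We need triangulations in which the stars of the poles cover everything and the links of the poles match.

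\begin{lem}
\label{match}
There are triangulations $A^\pm=Z^\pm\cup\bigcup_j p_j*\Sigma_j^\pm$, where $Z^\pm$ is a $2$--complex missing the poles and $\Sigma_j^\pm\subseteq Z^\pm$, such that:
\begin{enumerate}
\item each vertex of $Z^\pm$ lies in at least two of the $\Sigma_j^\pm$;
\item there are simplicial isomorphisms $\Sigma_j^+\to\Sigma_j^-$ that agree up to isotopy with the identifications of both surfaces with $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Two compact connected oriented $3$--manifolds with the same oriented boundary differ by integral surgery on a link in the interior (the relative Lickorish--Wallace theorem; see \cite{Rob}). So $A^+$ and $A^-$ are obtained from one space $A^\circ$ by filling its boundary tori, with the two meridians on each torus meeting once.

Such a pair of fillings has a standard model. Mark four points on the equator of a $3$--ball. There are two ways to join them in pairs by disjoint chords of the equatorial disk. The two double branched covers are solid tori with the same boundary, and their meridians meet once. The boundary torus is the union of four embedded disks, the lifts of the hemispheres. Each solid torus is the union of four embedded balls, the lifts of the half-balls, and each ball meets the torus in one of the disks.

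We divide $A^\circ$ into \emph{cells} with disjoint interiors and color them with $1,\dots,8$, as follows.
\begin{itemize}
\item Divide a collar of each boundary torus into the products of its four disks with an interval, colored $1,\dots,4$.
\item Give a small cone neighborhood of $p_j$ the color $j$. Surround it with a layer $\Sigma\times[0,1]$, divided according to a handle decomposition of $\Sigma$. Color the pieces by index, using three colors from $\{1,\dots,4\}\sm\{j\}$.
\item Divide the remaining compact $3$--manifold into handles, colored $5,\dots,8$ by index.
\end{itemize}
Cells of one color are disjoint. One cell of each color is a cone neighborhood of a pole, and the others are balls.

The union of the boundaries of the cells, with $\partial A^\circ$ removed, is connected. So if there are several cells of color $j$, some two are joined by an arc in this union whose interior misses all cells of color $j$. Add a thin regular neighborhood of the arc to these two cells, and remove it from the others. The two cells merge by a boundary connected sum. Any other cell loses only a regular neighborhood of a subpolyhedron of its boundary, so it keeps its homeomorphism type. After finitely many steps there is just one cell of color $j$, a cone neighborhood of $p_j$, for each $j$.

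Add each lifted half-ball to the cell containing its boundary disk. Now $A^\pm$ is the union of eight cone neighborhoods. Let $\Sigma_j^\pm$ be their boundaries, and let $Z^\pm$ be the union of these. Every point of $Z^\pm$ lies in at least two cells, which gives (1). The identity on $A^\circ$ and on the half-balls defines a homeomorphism between the $j$--th cells of $A^+$ and $A^-$. Triangulate $Z^+$ and $Z^-$ in the same way inside $A^\circ$. In each solid torus, lift a compatible triangulation of the equatorial disk in which both pairs of chords are full subcomplexes. The homeomorphisms then restrict to simplicial isomorphisms $\Sigma_j^+\to\Sigma_j^-$, which gives (2).
\end{proof}

We identify $\Sigma_j^+$ and $\Sigma_j^-$ with a single triangulation $\Sigma_j$ of $\Sigma$.

\begin{lem}
\label{route}
After compatible subdivisions of $Z^+$ and $Z^-$, the caps are flag and the following holds. For every $j$, every vertex of $\Sigma_j$ is the root of a subgraph isotopic to $\Xi$, whose circle and tripod are full subcomplexes and whose tripod has legs of length at least $2$.
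\end{lem}
\begin{proof}
After one barycentric subdivision, $Z^+$ and $Z^-$ have nondegenerate simplicial maps to a $2$--simplex that agree on each $\Sigma_j$. By pulling back subdivisions of this simplex, we can turn any finite family of polyhedra in the $\Sigma_j$ into subcomplexes, compatibly for both signs. Further barycentric subdivisions make the mesh small, make $Z^\pm$ flag, and make all earlier subcomplexes full. In particular the caps become flag.

For each point of $\Sigma_j$ choose an isotopic copy of $\Xi$ rooted there, and a disk neighborhood $\Delta$ of the root that meets the copy in three radii. Let the radii end at $q_1,q_2,q_3$, with $q_2$ on the tripod. Choose $q_4\in\partial\Delta$ so that $q_1,\dots,q_4$ are in cyclic order. Keep finitely many disks whose interiors cover $\Sigma_j$. For some $\delta>0$, every point lies in one of them at distance more than $\delta$ from its boundary. Make these disks, graphs and points subcomplexes, and subdivide barycentrically until the mesh is very small.

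Let $x$ be a vertex, lying in $\Delta$ at distance more than $\delta$ from $\partial\Delta$. We claim that no set $J$ of at most three other vertices separates $x$ from $\{q_1,\dots,q_4\}\sm J$ in the $1$--skeleton of $\Delta$. The complement of the span of $J$ deformation retracts to the span of the other vertices. So it suffices to find a topological path avoiding the span of $J$. By flagness this span has contractible components, and at most one of them is not a point. If there is no such component, or if it misses $\partial\Delta$, then the span does not disconnect $\Delta$. Otherwise this component lies in a small half-disk at $\partial\Delta$, whose complement is connected and contains $x$ and at least three $q_i$. At most one vertex of $J$ lies in this complement. The claim follows.

By Menger's theorem there are edge paths $\gamma_i$ in $\Delta$ from $x$ to $q_i$, $i=1,\dots,4$, disjoint except at $x$. Choose them of least total length, so that each is full. No edge of $\Delta$ joins $\gamma_1\sm x$ to $\gamma_3\sm x$, since every path in $\Delta$ from $q_1$ to $q_3$ meets $\gamma_2\cup\gamma_4$. Replace the three radii by $\gamma_1,\gamma_2,\gamma_3$. This changes the graph by an isotopy supported in a slightly larger disk. The new circle and tripod are full, because $\Delta$ and its unions with the old circle and the old tripod are full.
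\end{proof}

We fix these triangulations. The singular vertices of a cap are its poles, and they are pairwise non-adjacent. Lemmas~\ref{weave}(2) and~\ref{easyflag} give the following.

\begin{prop}
\label{capadm}
For every nonempty set $J$ of poles, the pair $(A^\pm,J)$ is admissible.
\end{prop}

\subsection{Filters}

Let $S\Sigma_j$ be the simplicial suspension of $\Sigma_j$, with an upper and a lower suspension point. A filter makes a chosen vertex of $\Sigma_j$ singular without changing the links of the suspension points.

\begin{prop}
\label{filter}
For each $j$ and each vertex $x$ of $\Sigma_j$ there are flag singular $3$--manifolds $\Phi^+,\Phi^-$, with nondegenerate simplicial maps to $S\Sigma_j$, having the following properties.
\begin{enumerate}
\item Each suspension point has eight preimages, called the \emph{upper} or \emph{lower poles}, and their links map isomorphically to $\Sigma_j$. Every other vertex is adjacent to an upper and a lower pole.
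\item The vertex $x$ has a single preimage $\hat x$. The set $S$ of singular vertices consists of $\hat x$ and the poles. The links of $\hat x$ in $\Phi^+$ and $\Phi^-$ are identified, compatibly with the maps to $S\Sigma_j$.
\item The pairs $(\Phi^\pm,S)$ are admissible.
\item Glue the exteriors of $\Phi^+$ and $\Phi^-$ along the link of $\hat x$. Attach a copy of $H^+$ at each upper pole and a copy of $H^-$ at each lower pole, by the identity of $\Sigma$. The result is $S^3$.
\end{enumerate}
\end{prop}
\begin{proof}
Take the copy $\Xi=c\cup t$ rooted at $x$ given by Lemma~\ref{route}. Let $\Sigma'$ be the side of $c$ in $\Sigma$ containing $t$. For $i=1,2$, let $\alpha_i\subseteq t$ be the path from $x$ to $x_i$, and let $R_i\subseteq\Sigma'$ be the face of $\Xi$ bounded by $\alpha_i$ and an arc of $c$.

\medskip\noindent
\emph{Part 1: two branched coverings.}
Let $\Psi\to S\Sigma_j$ be the $4$--fold cyclic covering branched along $c$ that is defined by intersection number with $\Sigma'$. It is flag by Lemma~\ref{easyflag}. Number the lifts of $\Sigma'$ cyclically, and let a superscript $k$ denote the lift to the $k$--th one. Put
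\[
\theta^+=\alpha_1^1\cup\alpha_1^2\cup\alpha_2^3\cup\alpha_2^4,\qquad
\theta^-=\alpha_1^2\cup\alpha_1^3\cup\alpha_2^4\cup\alpha_2^1 .
\]
These are figure-eight graphs with the same four edges at $x$. They are full. Indeed, since $t$ is full, an edge joining two vertices of $\theta^\pm$ lies in some $t^k$. The graph $\theta^\pm$ meets $t^k$ in two legs and the end of the third, and the third leg has length at least $2$.

Modulo $2$, the graph $\theta^+$ bounds $R_1^1+R_1^2+R_2^3+R_2^4$, and $\theta^-$ bounds the shifted chain. Intersection with these chains defines double coverings $\Phi^\pm\to\Psi$ branched along $\theta^\pm$. They are flag by Lemma~\ref{easyflag}. All the coverings are trivial over the two open cones of $S\Sigma_j$, which gives (1).

For both signs, the link of $\hat x$ is the torus that doubly covers the sphere $\Psi_x$ with the same four branch points. We identify the two tori over $\Psi_x$. At every other vertex over $\Sigma_j$, each step leaves the link unchanged or replaces it by a cyclic cover with two branch points. So these links are spheres, which gives (2).

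\medskip\noindent
\emph{Part 2: admissibility.}
Consider the composition $f\colon\Phi^\pm\sm S\to\Sigma\times\mathbb R\to\Sigma$. The branching lies over $\Xi\times\{0\}$. So the $f$--preimage of a regular neighborhood of $\Xi$ deformation retracts to a regular neighborhood of a connected graph, with $\hat x$ removed. Up to homotopy this is the torus link of $\hat x$ with $1$--cells attached. The rest of $\Sigma$ consists of four one-holed tori, over which the covering is trivial.

Thus $\Phi^\pm\sm S$ is glued from aspherical pieces along annuli. The annuli are $\pi_1$--injective, since $f$ maps their cores to essential curves. So $\Phi^\pm\sm S$ is aspherical and the link of $\hat x$ is $\pi_1$--injective. The fundamental group of the link of a pole is mapped isomorphically by $f$, so it injects too.

On the other hand, $f$ kills the group of the link of $\hat x$. Hence, in the completed universal cover, no nontrivial deck transformation fixes both a lift of $\hat x$ and a lift of a pole. The preimage of the span of $S$ is therefore a bipartite graph without multiple edges. Lemma~\ref{easyflag} now gives (3).

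\medskip\noindent
\emph{Part 3: the sphere.}
Replacing the cones at the poles by handlebodies amounts to performing the same two coverings on $S^3$ instead of $S\Sigma_j$. In $S^3$ the circle $c$ bounds a disk that contains $t$ and agrees with $\Sigma'$ near $\Xi$. So the first cover is again $S^3$, and the disk lifts to four disks with common boundary and disjoint interiors. The subdisks cut off by the arcs $\alpha_i^k$, corresponding to the $R_i^k$, combine into two disks bounded by the two loops of $\theta^+$. These meet only at $x$.

Remove a small ball around $x$. On its boundary sphere, view the two points of $c$ as the north and south poles. The four lifted disks meet the sphere in four meridians, and $\theta^\pm$ meets it in their equatorial points $z_1,\dots,z_4$. The two disks just found push the two remaining arcs of $\theta^+$ onto the sphere, and from there onto the equatorial arcs $z_1z_2$ and $z_3z_4$. Likewise the arcs of $\theta^-$ are pushed onto $z_2z_3$ and $z_4z_1$. So the union of the two tangles is the unknot in $S^3$. The manifold in (4) is its double branched cover, which is $S^3$.
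\end{proof}

\section{An AHA four-manifold group}
\label{main}

\subsection{The cube complex}

For a flag complex $L$, its \emph{chamber} is the set of points of $[0,\frac12]^{L^{(0)}}$ whose support is empty or spans a simplex. The \emph{mirror} of a vertex $u$ is the subset where the $u$--coordinate equals $\frac12$. It is the chamber of $L_u$.

Suppose that the vertices of $L$ other than poles have \emph{types} in a finite set $I$, with adjacent vertices of different types. Take one chamber for each $v\in\mathbb Z_2^I$. For each vertex $u$ of type $i$, glue the chambers $v$ and $v+e_i$ along the mirror of $u$. The mirrors of poles stay free and form the \emph{boundary}. We use this construction three times.
\begin{itemize}
\item For $L=\Sigma_j$, with each vertex its own type, it gives a cube complex $\Pi_j$.
\item For $L=A^\pm$, with each vertex of $Z^\pm$ its own type, it gives the \emph{cap block} $B^\pm$. Its boundary consists of $2^{|Z^\pm|-|\Sigma_j|}$ copies of $\Pi_j$ for each $j$, where $|\cdot|$ counts vertices.
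\item For the \emph{filter block} $B(j,x)$, the type of a vertex is its image in $\Sigma_j$. We use the chamber of $\Phi^+$ if $v_x=0$, and that of $\Phi^-$ if $v_x=1$. This makes sense by Proposition~\ref{filter}(2). Every pole is adjacent to $\hat x$, so the boundary consists of eight upper and eight lower copies of $\Pi_j$.
\end{itemize}

Take finitely many blocks and glue all their boundary components in pairs, by identity maps of the $\Pi_j$. The result is a compact cube complex whose vertex links are caps and filters. These are flag, so the complex is nonpositively curved.

An edge is \emph{vertical} if it corresponds to a pole, and \emph{horizontal} otherwise. It is \emph{singular} if it corresponds to a singular vertex of a link. So the singular edges are the vertical ones and the edges of type $x$ in the blocks $B(j,x)$. A \emph{vertical square} is one with two vertical and two horizontal edges. Let $\mathcal R$ be the graph whose vertices are the horizontal edges and whose edges are the vertical squares. By Lemma~\ref{match}(1) and Proposition~\ref{filter}(1), all degrees in $\mathcal R$ are at least $2$.

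\begin{prop}
\label{assemble}
There is a connected complex $\bar X$ of this kind such that:
\begin{enumerate}
\item every gluing joins a copy of $B^+$ to an upper boundary component of a filter block, or a copy of $B^-$ to a lower one;
\item every component of $\mathcal R$ contains a singular horizontal edge.
\end{enumerate}
\end{prop}
\begin{proof}
Start without filters. Take $2^{|Z^-|}$ copies of $B^+$ and $2^{|Z^+|}$ copies of $B^-$. For each $j$ the two families have equally many boundary components $\Pi_j$, and we pair those of one family with those of the other. Let $\mathcal G$ be the graph whose vertices are the blocks and whose edges are the gluings. Let $m$ bound the number of edges of every $\Pi_j$. After passing to a finite covering of $\mathcal G$, and to the induced covering of the complex, we may assume that $\mathcal G$ has girth at least $m$. Let $\mathcal R_0$ be the graph $\mathcal R$ of this complex.

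The natural map $\mathcal R_0\to\mathcal G$ is locally injective, since the vertical squares at a horizontal edge correspond to different poles. Each component of $\mathcal R_0$ contains a cycle, so its image has at least $m$ edges. Each edge of $\mathcal G$ has at most $m$ preimages. By Hall's marriage theorem we can choose one vertical square in each component of $\mathcal R_0$, so that the chosen squares lie over distinct edges of $\mathcal G$.

A chosen square crosses some $\Pi_j$ in an edge of some type $x$. Label the corresponding edge of $\mathcal G$ with $(j,x)$. Label the remaining edges of $\mathcal G$ with their index $j$ and an arbitrary vertex $x$ of $\Sigma_j$. Now take eight copies of each cap block. For each edge of $\mathcal G$ labelled $(j,x)$, insert one block $B(j,x)$ between the eight copies at one end and the eight copies at the other. Then (1) holds.

The new graph $\mathcal R$ maps to the barycentric subdivision of $\mathcal R_0$. By Proposition~\ref{filter}(1) this map is locally surjective, so each component maps onto a component. The vertices of $\mathcal R$ over the midpoint of a chosen square are singular edges. This gives (2). Finally, let $\bar X$ be a connected component of the complex.
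\end{proof}

\subsection{The AHA property}

Let $X$ be the universal cover of $\bar X$, a $4$--dimensional CAT(0) cube complex. We use the same terminology for its cells.

\begin{de}[Anchored subcomplex]
A subcomplex $K\subseteq X$ is \emph{anchored} if:
\begin{enumerate}[(i)]
\item each non-singular edge of $K$ lies in at least two vertical squares of $K$;
\item for each vertex $v$ of $K$, either $K$ contains all singular edges at $v$, or $X_v$ is a cap and $K_v$ is a nonempty set of poles.
\end{enumerate}
\end{de}

Any union of anchored subcomplexes is anchored.

\begin{lem}
\label{anchasph}
If $K$ is anchored, then $X\sm K$ is aspherical.
\end{lem}
\begin{proof}
Let $v$ be a vertex of $K$. In the second case of (ii), the pair $(X_v,K_v)$ is admissible by Proposition~\ref{capadm}. In the first case $K_v$ contains the set $S$ of singular vertices of $X_v$, and $(X_v,S)$ is admissible by Proposition~\ref{capadm} or~\ref{filter}(3). By (i), each non-singular vertex of $K_v$ is joined in $K_v$ to two poles, and poles are never adjacent. So $(X_v,K_v)$ is admissible by Proposition~\ref{anch}. Now apply Proposition~\ref{compl}.
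\end{proof}

\begin{lem}
\label{hull}
There is $D$ such that every cube of $X$ lies in an anchored subcomplex of diameter at most $D$.
\end{lem}
\begin{proof}
In a finite connected graph with all degrees at least $2$, every vertex can be reached by a non-backtracking path starting with any given oriented edge. Indeed, the initial vertex can be reached: walk until the first self-intersection, and return. It follows that the set of vertices that can be reached is closed under passing to neighbors.

Apply this to two distinct edges at a vertex of $\mathcal R$. By Proposition~\ref{assemble}(2), the vertex lies in the interior of a non-backtracking path with singular ends. Lift such paths to $X$. We see that every non-singular edge of $X$ is a rung of a \emph{ladder} of vertical squares, of uniformly bounded length, whose two extreme rungs are singular.

Given a cube, add one such ladder for each of its non-singular edges. The resulting complex $K'$ satisfies (i), because all vertical edges are singular. Next add all singular edges meeting $K'$. Finally, for each filter vertex obtained so far, add its unique horizontal singular edge and all vertical edges at both ends of that edge.

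Now all filter vertices, and all vertices of $K'$, satisfy the first alternative of (ii). Here we use that vertical edges join filter vertices to cap vertices. All other vertices satisfy the second alternative. The diameter is uniformly bounded.
\end{proof}

\begin{tw}
\label{XAHA}
The group $\pi_1\bar X$ is AHA.
\end{tw}
\begin{proof}
For $\Omega\subseteq X$, let $K_\Omega$ be the union of all anchored subcomplexes disjoint from $\Omega$, and put $Y_\Omega=X\sm K_\Omega$. This set contains $\Omega$ and increases with $\Omega$. It is aspherical by Lemma~\ref{anchasph}, and lies in the $D$--neighborhood of $\Omega$ by Lemma~\ref{hull}. Proposition~\ref{oscrit} applies.
\end{proof}

\subsection{Removing the singularities}

The next result completes the proof of Theorem A.

\begin{tw}
\label{mfd}
The aspherical complex $\bar X$ is homotopy equivalent to a closed smooth $4$--manifold.
\end{tw}
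\begin{proof}
The union $\Gamma$ of the singular edges contains all vertices of $\bar X$. The complement of an open regular neighborhood of $\Gamma$ is a compact PL $4$--manifold $Y$. Its boundary consists of the exteriors $N_v$ of the vertex links, joined by tubes $\bar X_e\times[0,1]$ along the singular edges $e$. The regular neighborhood is the mapping cylinder of the natural map $\partial Y\to\Gamma$.

The horizontal singular edges are pairwise disjoint. Collapse each of them to a point. This gives a graph $\Gamma'$ and a map $r\colon\partial Y\to\Gamma'$, and $\bar X$ is homotopy equivalent to the union of $Y$ and the mapping cylinder of $r$. So it suffices to find a compact PL manifold $V$ with $\partial V=\partial Y$, such that $r$ extends to a homotopy equivalence $V\to\Gamma'$. Then $M=Y\cup V$ is homotopy equivalent to $\bar X$, and every PL $4$--manifold is smoothable.

At each cap vertex $v$ replace $N_v=N^\pm$ by $N_0^\pm$. This turns $\partial Y$ into a closed $3$--manifold $Q$, and $r$ into a map $r_0\colon Q\to\Gamma'$ that sends this copy of $N_0^\pm$ to $v$. Write each $N_0^\pm$ as a $3$--sphere with eight holes, to which eight punctured copies of $H^\pm$ are attached. Cut $Q$ along all the attaching $2$--spheres. We get one holed $3$--sphere for each cap vertex. By Propositions~\ref{assemble}(1) and~\ref{filter}(4), the other pieces are holed $3$--spheres too, one for each collapsed edge.

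Hence $Q$ bounds a $4$--manifold $V_0$ with one $0$--handle for each vertex of $\Gamma'$ and one $1$--handle for each edge. On $Q$, the retraction $V_0\to\Gamma'$ is homotopic to $r_0$ by sliding along edges. So $r_0$ extends to a homotopy equivalence $V_0\to\Gamma'$.

Form $V$ by attaching to $V_0$ a copy of $C^\pm$, from Lemma~\ref{weave}, along each copy of $N_0^\pm$. Then $\partial V=\partial Y$. Sending each copy of $C^\pm$ to its vertex gives a map $V\to\Gamma'$ that extends $r$. Each inclusion $N_0^\pm\to V_0$ is null-homotopic, because $r_0$ is constant on $N_0^\pm$. So, relative to $V_0$, the space $V$ is homotopy equivalent to a wedge of $V_0$ with the contractible spaces $C^\pm/N_0^\pm$. Thus $V_0\to V$ is a homotopy equivalence, and so is $V\to\Gamma'$.
\end{proof}

\noindent
{\bf Remark.} Case (2) of the introduction also occurs for groups of arbitrarily large dimension. Take the free product of $\pi_1M$ with a torsion-free systolic group of high dimension. It acts geometrically on a tree of copies of $X$ and of a systolic complex, joined by arcs. Given $\Omega$, first add the closed joining arcs that meet it. Then use the sets $Y_\Omega$ above in the copies of $X$, and the smallest full subcomplexes in the systolic pieces. Proposition~\ref{oscrit} shows that the free product is AHA.

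\medskip\noindent
{\bf Problem.} The triangulations $\Sigma_j$ have full $4$--cycles, so $\pi_1M$ contains $\mathbb Z^2$. \emph{Is there a closed aspherical manifold of dimension at least $4$ whose fundamental group is hyperbolic and AHA, or systolic? Does Theorem A have an analogue in dimensions above $4$?}

\section{Hyperbolic groups without manifold subgroups}
\label{hyp}

A flag complex is \emph{$k$--large} if it has no full cycle of length less than $k$. It is \emph{$k$--systolic} if it is simply connected with $k$--large links, and \emph{systolic} means $6$--systolic. We use the following facts from \cite{JS1}. For $k\geqslant6$, a $k$--systolic complex is $k$--large, and so are its full subcomplexes. Balls in a systolic complex are contractible. For a simplex $\tau$ in the sphere of radius $i\geqslant1$ about a vertex, the link of $\tau$ meets the ball of radius $i-1$ in a nonempty simplex $\pi(\tau)$. Groups acting geometrically on $7$--systolic complexes are hyperbolic.

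A group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\mathbb Z$. This class is closed under subgroups, extensions, free products and direct limits. Call a flag complex \emph{hereditarily indicable} if every component of every full subcomplex has locally indicable fundamental group.

\begin{lem}
\label{punct}
Let $J$ be a set of vertices of a locally finite systolic complex $Y$. The fundamental group of each component of $Y\sm J$ is a free product of fundamental groups of components of links $Y_w$, $w\in J$.
\end{lem}
\begin{proof}
Enumerate the vertices in order of nondecreasing distance from a base vertex. For any other vertex $w$, consider the span of its earlier neighbors. It consists of the joins $\tau*\rho$, where $\tau$ is spanned by earlier neighbors in the same sphere as $w$ and $\rho\subseteq\pi(\tau*w)$; either may be empty. Remove the open stars of the nonempty $\tau$ in order of decreasing dimension. At its removal, $\tau$ has link $\pi(\tau*w)$, so the homotopy type does not change. What remains is $\pi(w)$. Hence the span is contractible.

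Now build $Y\sm J$ by adding the open sets $\st(w)\sm J$ in order. Each one after the first meets the union of the earlier ones in a contractible set. It is itself contractible if $w\notin J$, and homotopy equivalent to $Y_w$ if $w\in J$. Apply van Kampen's theorem.
\end{proof}

\begin{lem}
\label{locglob}
A locally finite systolic complex with hereditarily indicable vertex links is hereditarily indicable.
\end{lem}
\begin{proof}
By taking direct limits, it suffices to treat full subcomplexes $F$ of a ball. We use descending induction on the number of vertices, starting from the ball itself. Let $F'$ be spanned by $F$ and one more vertex $w$, so that $F\simeq F'\sm w$. For any base point, the kernel of $\pi_1(F'\sm w)\to\pi_1F'$ is the fundamental group of a component of $Y\sm J$. Here $Y$ is the universal cover of a component of $F'$, which is systolic, and $J$ is the preimage of $w$. The links of vertices of $J$ are copies of a full subcomplex of the original link of $w$. By Lemma~\ref{punct} the kernel is locally indicable. By induction, so is $\pi_1F'$.
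\end{proof}

The \emph{face complex} $L^f$ of a simplicial complex $L$ has the simplices of $L$ as vertices; a set of them spans a simplex if they lie in a common simplex of $L$. It is the nerve of the family of open stars, so $L^f\simeq L$, and it contains $L$ as a full subcomplex. By a theorem of Haglund, $L^f$ is $k$--large if $L$ is \cite[Appendix B]{JS3}.

We recall Osajda's construction (\cite{O2}; see also \cite[Subsection 5.1]{OS}). Let $L_0$ be a $7$--cycle. Suppose that $L_k$ is finite and $7$--large, with $H^{k+1}(L_k;\mathbb Q)\neq0$. The right-angled Coxeter group $W_k$ with nerve $L_k$ has virtual cohomological dimension at least $k+2$. Let $T_k$ be the thickening of its Davis complex, whose simplices are the sets of vertices lying in a common cube. Then $T_k$ is $7$--systolic, and $W_k$ acts on it geometrically. Let $\Gamma_k<W_k$ be a torsion-free subgroup of finite index that moves all vertices sufficiently far. Then $L_{k+1}=\Gamma_k\backslash T_k$ is finite and $7$--large, with $H^{k+2}(L_{k+1};\mathbb Q)\neq0$.

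We require in addition that $\Gamma_k$ lie in the commutator subgroup of $W_k$. This subgroup is the fundamental group of a special cube complex, so it embeds in a right-angled Artin group \cite{HW}. Hence $\Gamma_k$ is locally indicable.

\begin{lem}
\label{Tk}
Each $T_k$ is hereditarily indicable.
\end{lem}
\begin{proof}
We prove by induction that $L_k^f$ and $T_k^f$ are hereditarily indicable. Full subcomplexes of $L_0^f$ are homotopy equivalent to open subsets of a circle, which starts the induction.

Assume the assertion for $L_k^f$. Consider a full subcomplex of the link of a vertex $\tau$ of $T_k^f$, with vertices $\tau_i$. Fix a vertex $v\in\tau$. The smallest cube containing $\tau\cup\tau_i$ determines a simplex $\sigma_i$, possibly empty, of the link $L_k$ of $v$ in the Davis complex. A set of $\tau_i$ spans a simplex exactly when the corresponding $\sigma_i$ lie in a common simplex. If some $\sigma_i$ is empty, the subcomplex is a cone. Otherwise it is obtained from a full subcomplex of $L_k^f$ by repeating vertices, which preserves the homotopy type. So Lemma~\ref{locglob} applies to the systolic complex $T_k^f$.

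Finally, $L_{k+1}^f$ is the quotient of $T_k^f$ by the free action of $\Gamma_k$. The fundamental group of a connected full subcomplex of it therefore maps to $\Gamma_k$ with locally indicable kernel.
\end{proof}

\begin{tw}
\label{nomfd}
No subgroup of $W_k$ is a finitely presented Poincar\'e duality group of dimension at least $3$.
\end{tw}
\begin{proof}
Suppose that $G$ is such a subgroup. It is torsion-free. Finitely presented subgroups of $7$--systolic groups are $7$--systolic (Wise, Zadnik; see \cite[Corollary 1.4]{HMP}). So $G$ is hyperbolic, and acts freely and cocompactly on a $7$--systolic complex $E$.

Let $E_i$ be the span of the vertices at distance at least $i$ from a base vertex. Put $G_i=\pi_1E_i$, with base points on a geodesic ray. The complex $E_i$ deformation retracts to a finite combinatorial sphere \cite[Section 2.1]{O1}, so $G_i$ is finitely generated. By Poincar\'e duality, $E$ is one-ended and the system $H_1(E_i)$ is pro-trivial \cite[Theorem 13.3.3]{Geo}. One-ended hyperbolic groups are semistable at infinity (a consequence of \cite{BM} and \cite{Swa}). So, for each $i$, the image of $G_j$ in $G_i$ is the same group $Q_i$ for all large $j$.

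The groups $Q_i$ are finitely generated, and the maps $Q_j\to Q_i$ are onto. For $l$ much larger than $j$, the image of $G_l$ lies in $[G_j,G_j]$. Hence each $Q_i$ is perfect.

Since $G$ acts freely and cocompactly on $E$, there is an equivariant map $f\colon E\to T_k$. Its image lies in a $G$--invariant, $G$--cocompact full subcomplex $F$. Since $G$ acts freely on $F$ and $E$ is contractible, there is also an equivariant map $g\colon F\to E$. The composition $gf$ is equivariantly, and hence properly, homotopic to the identity.

Given $i$, delete finitely many vertices from $F$ so that $g$ maps the span $F'$ of the remaining ones into $E_i$. For large $j$ we have $f(E_j)\subseteq F'$, and the homotopy keeps $E_j$ inside $E_i$. So $G_j\to G_i$ factors through the fundamental group of a component of $F'$. This group is locally indicable by Lemma~\ref{Tk}, and so the finitely generated perfect group $Q_j$ has trivial image in it. Hence $Q_i=1$ for all $i$, which means that $G$ is simply connected at infinity. But no one-ended finitely presented AHA group of finite cohomological dimension is simply connected at infinity \cite[Theorem E]{OS}. This is a contradiction.
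\end{proof}

\begin{thebibliography}{HMP}

\bibitem[BM]{BM} M.~Bestvina and G.~Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991).

\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[D]{D} M.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[Fox]{Fox} R.~Fox, \emph{Covering spaces with singularities}, in: Algebraic geometry and topology, Princeton University Press, 1957.

\bibitem[Gab]{Gab} D.~Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. \textbf{139} (2000).

\bibitem[Geo]{Geo} R.~Geoghegan, \emph{Topological methods in group theory}, Springer, 2008.

\bibitem[GT]{GT} M.~Gromov and W.~Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math. \textbf{89} (1987).

\bibitem[HW]{HW} F.~Haglund and D.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008).

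\bibitem[HMP]{HMP} R.~G.~Hanlon and E.~Mart\'inez-Pedroza, \emph{Lifting group actions, equivariant towers and subgroups of non-positively curved groups}, Algebr. Geom. Topol. \textbf{14} (2014); arXiv:1307.2640.

\bibitem[Har]{Har} J.~Harlander, \emph{Hyperbolic alternating virtual link groups}, Groups Geom. Dyn. \textbf{6} (2012).

\bibitem[J\'S1]{JS1} T.~Januszkiewicz and J.~\'Swi\c atkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. IH\'ES \textbf{104} (2006).

\bibitem[J\'S2]{JS2} T.~Januszkiewicz and J.~\'Swi\c atkowski, \emph{Filling invariants of systolic complexes and groups}, Geom. Topol. \textbf{11} (2007).

\bibitem[J\'S3]{JS3} T.~Januszkiewicz and J.~\'Swi\c atkowski, \emph{Non-positively curved developments of billiards}, J. Topol. \textbf{3} (2010).

\bibitem[KT]{KT} K.~Kobayashi and Y.~Tsukui, \emph{The ball coverings of manifolds}, J. Math. Soc. Japan \textbf{28} (1976).

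\bibitem[McC]{McC} M.~McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966).

\bibitem[O1]{O1} D.~Osajda, \emph{Connectedness at infinity of systolic complexes and groups}, Groups Geom. Dyn. \textbf{1} (2007); arXiv:0711.4093.

\bibitem[O2]{O2} D.~Osajda, \emph{A construction of hyperbolic Coxeter groups}, Comment. Math. Helv. \textbf{88} (2013); arXiv:1003.0774.

\bibitem[O\'S]{OS} D.~Osajda and J.~\'Swi\c atkowski, \emph{On asymptotically hereditarily aspherical groups}, Proc. London Math. Soc. \textbf{111} (2015).

\bibitem[Rob]{Rob} J.~Roberts, \emph{Kirby calculus in manifolds with boundary}, Turkish J. Math. \textbf{21} (1997).

\bibitem[Sta]{Sta} J.~Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965).

\bibitem[Swa]{Swa} G.~A.~Swarup, \emph{On the cut point conjecture}, Electron. Res. Announc. Amer. Math. Soc. \textbf{2} (1996).

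\end{thebibliography}

\end{document}
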